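\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical Temperature for the Quantum Signature of Analog Hawking Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine up to which temperature the momentum correlations of Hawking
quanta and their partners violate the Cauchy-Schwarz inequality in a
one-dimensional Bose-Einstein condensate. We work in Bogoliubov theory, with
full dispersion and with all ingoing channels thermally populated. (i) The
violation survives at every temperature if the acoustic impedances on the two
sides of the horizon are equal. For monotone flows this condition is also
necessary, and the critical temperature diverges as the inverse of the
mismatch. (ii) The waterfall horizon is solved in closed form at all
frequencies of the Hawking band, with or without a step in the interaction
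strength. (iii) With uniform interactions, its critical temperature grows as
$\mu M/(2\ln M)$, where $\mu$ is the upstream chemical potential and $M$ the
downstream Mach number.
\end{abstract}

\maketitle

Hawking's prediction that black holes radiate \cite{Haw74} rests on the
creation of entangled pairs at the horizon. The astrophysical signal is far
too cold to be seen, but Unruh showed that the same process affects sound in a
fluid passing from subsonic to supersonic flow \cite{Unr81}. Bose-Einstein
condensates are well suited to this program \cite{Gar00}, and correlated
phonon pairs have been observed in them \cite{Exp}. Thermal phonons, however,
also stimulate correlated pairs. A test of the quantum origin of the radiation
must therefore withstand a thermal background.

Boiron {\it et al.} \cite{Boi15} proposed to count atoms in momentum space and
to test the Cauchy-Schwarz (CS) inequality for a Hawking quantum and its
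partner. For a ``waterfall'' horizon with downstream Mach number 4, they found
a violation up to temperatures above $1.5\,\mu$, where $\mu$ is the upstream
chemical potential; see also Refs.~\cite{Fab18,Iso21}. The highest violation
temperature we know of for a specific condensate flow is about $21\,\mu$. It
was found numerically by de Nova, Sols and Zapata at a resonance of a double
barrier \cite{Nov14}. These authors also argued that, at nonzero temperature,
no horizon violates the inequality near zero frequency. Two later works point
to an exception. Busch and Parentani noticed, in a parametrized $S$-matrix,
that the leading infrared noise can cancel \cite{Bus14}. Coutant and
Weinfurtner computed the leading low-frequency amplitudes of general flows and
advocated decoupling the co-propagating mode to protect entanglement
\cite{Cou18}. The matching condition used below is the one that cancels their
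leading amplitudes for the production of this mode.

In this Letter we show that the test of Ref.~\cite{Boi15} has no temperature
ceiling. We prove that a matched horizon passes it at every temperature, and
we give the converse and the law governing the approach to matching. We then
solve the waterfall, whose amplitudes were, to our knowledge, available only
at low frequency or numerically \cite{Lar12,Mic16}. The solution provides
explicit matched horizons. It also gives the large Mach number asymptotics of
the critical temperature in the configuration of Ref.~\cite{Boi15}.

Consider a stationary Gross-Pitaevskii flow with density $n(x)$, velocity
$V(x)>0$, bounded coupling $g(x)>0$ and sound velocity $c=\sqrt{gn}$. It is
asymptotically uniform, subsonic upstream ($V_u<c_u$, $x\to-\infty$) and
supersonic downstream ($V_d>c_d$). The coupling and the external potential are
constant for $|x|>L$; steps in both, and $\delta$ peaks in the potential, are
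allowed inside. We take $\hbar=m=k_B=c_u=1$, so that $\mu=1$, and measure
densities in units of $n_u$. We write $v=V_u$ and $\kappa=\sqrt{1-v^2}$. Such
a flow is uniform for $x>L$. For $x<-L$ it is uniform or a soliton tail:
$n=v^2+\chi^2$, with $\chi'=\kappa^2-\chi^2$ and $\chi(-\infty)=-\kappa$. We
call the horizon {\it monotone} if $n$ and $c$ are nonincreasing.

For a perturbation proportional to $e^{-i\omega t}$, let $\theta$ be the phase
fluctuation, $\rho$ the relative density fluctuation and $i\omega\eta$ the
current fluctuation. The Bogoliubov equations for
$y=(\theta,\eta,\rho,\sigma)$ are
\begin{equation}\label{bdg}
\theta'=\frac{i\omega\eta}{n}-V\rho,\qquad \eta'=n\rho,\qquad
\rho'=\frac{\sigma}{n},\qquad
\sigma'=4n(c^2-V^2)\rho+4i\omega(V\eta-n\theta).
\end{equation}
The vector $y$ is continuous. For real $\omega$ the flux
\begin{equation}\label{flux}
\mathcal J=\omega\,{\rm Re}(\theta^*\eta)+\tfrac14\,{\rm Im}(\rho^*\sigma)
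\end{equation}
is independent of $x$. In a uniform region the plane waves are
\begin{equation}\label{plane}
y=e^{ikx}\Big(\frac{E}{nk},\,1,\,\frac{ik}{n},\,-k^2\Big),\qquad
E=\omega-Vk,\qquad E^2=c^2k^2+\frac{k^4}{4}.
\end{equation}
For $x<-L$, each upstream root $k$ gives the exact solution
\begin{equation}\label{sol}
\eta=e^{ikx}\Big(\chi^2-ik\chi+\kappa^2+\frac{2v\omega}{k}\Big),\qquad
\theta=e^{ikx}\Big(\frac{2\omega}{k}
+\frac{v(k^2/2+\kappa^2-\chi^2)-i\chi E}{n}\Big).
\end{equation}
These are the known soliton modes, Eq.~(32) of Ref.~\cite{Lar12}, in the
present variables. Three of them are bounded at $-\infty$: an ingoing one
$y_+$, an outgoing one $y_-$ and an evanescent one $y_e$.

Below a cutoff frequency $\Omega$ there are three ingoing and three outgoing
channels. They are called $u$, $d1$, $d2$ in Ref.~\cite{Boi15}, and we label
them $0,1,2$. Channel 2 has $E<0$ and negative norm. For waves of unit flux,
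the outgoing and ingoing amplitudes are related by \cite{Rec09,Lar12}
\begin{equation}\label{S}
(\hat a_0,\hat a_1,\hat a_2^\dagger)^{\rm T}
=S\,(\hat b_0,\hat b_1,\hat b_2^\dagger)^{\rm T},\qquad
S^{-1}=\Sigma S^\dagger\Sigma,\qquad \Sigma={\rm diag}(1,1,-1).
\end{equation}
We set $s_{ij}=|S_{ij}|^2$. The state is the usual one, thermal at temperature
$T$ in the frame of the fluid \cite{Rec09,Nov14,Bus14}. The ingoing
occupations are $\nu_j=(e^{E_j/T}-1)^{-1}$, where $E_j$ is the value of $|E|$
in the ingoing channel $j$. As $\omega\to0$, one has $E_0\simeq\omega/(1+v)$.
The ingoing waves 1 and 2 remain short: $k\to\mp q_0$ with
$q_0=2\sqrt{V_d^2-c_d^2}$, and $E_{1,2}\to E_*=V_dq_0$. Here $\simeq$ means
that the ratio tends to 1. We write $\lesssim$ for an inequality up to a
constant independent of $\omega$ and $T$, and $\asymp$ when it holds in both
directions.

We keep the detection scheme of Refs.~\cite{Boi15,Fab18}. An adiabatic opening
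of the trap turns quasiparticles into atoms, which are counted separately on
the two sides of the horizon. The normalized correlation $g_2$ along the
Hawking-partner line is then that of $\hat a_0$ and $\hat a_2$. By Wick's
theorem both autocorrelations equal 2, so the CS inequality reads $g_2\le2$.
With $N_j=\langle\hat a_j^\dagger\hat a_j\rangle$,
\begin{equation}\label{g2}
g_2=1+\frac{|\langle\hat a_0\hat a_2\rangle|^2}{N_0N_2}
=2+\frac{1-W}{N_2},\qquad
W=\min_{\gamma\in\mathbb C}\langle\hat A^\dagger\hat A\rangle,\qquad
\hat A=\hat a_2^\dagger-\gamma\hat a_0 .
\end{equation}
The inequality is violated exactly when $W<1$. For these states this is also
equivalent to entanglement of the pair \cite{Bus14,Nov15}. As a minimum of
nondecreasing functions of $T$, $W$ is nondecreasing. We define the critical
temperature $T_c$ as the supremum of the $T$ for which $W<1$ at some
$\omega\in(0,\Omega)$.

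The product $N_0W$ is the Gram determinant of rows 0 and 2 of $S$, with
weights $(\nu_0,\nu_1,1+\nu_2)$. By Eq.~\eqref{S}, the $2\times2$ minors of
these rows have moduli $|S_{1j}|$. The Cauchy-Binet formula thus gives
\begin{equation}\label{W}
W=\frac{s_{12}\nu_0\nu_1+(s_{11}\nu_0+s_{10}\nu_1)(1+\nu_2)}{N_0},\qquad
N_0=s_{00}\nu_0+s_{01}\nu_1+s_{02}(1+\nu_2).
\end{equation}
Using the normalization of the rows and columns of $S$, one recovers the
criterion of Ref.~\cite{Nov14}:
\begin{equation}\label{crit}
N_0(1-W)=s_{02}(1+\nu_0+\nu_1+\nu_2)-s_{21}\nu_0-s_{20}\nu_1
-s_{11}\nu_0\nu_2-s_{12}\nu_0\nu_1-s_{10}\nu_1\nu_2 .
\end{equation}

Our first result involves the acoustic impedance $Z=c/n$ and its mismatch
\begin{equation}
\beta=\frac12\ln\frac{Z_d}{Z_u}=\frac14\ln\frac{g_dn_u}{g_un_d}.
\end{equation}

{\it (i) A horizon with $\beta=0$ has $W\lesssim\omega T$ at small $\omega$,
and hence violates the CS inequality at every temperature. Every monotone
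horizon obeys
\begin{equation}\label{law}
W\asymp T\Big(\omega+\frac{\beta^2}{\omega}\Big)
\qquad(T\ge1,\quad 0<\omega<\Omega).
\end{equation}
For monotone horizons, therefore, $T_c=\infty$ if and only if $\beta=0$. In a
compact continuous family of them, $T_c\asymp1/|\beta|$ as $\beta\to0$.}

To prove this, note that the system \eqref{bdg} and the solutions
\eqref{plane} and \eqref{sol} are analytic in $\omega$ near zero. At
$\omega=0$ the pair $(\rho,\sigma)$ obeys a closed system. Up to a factor, it
has one solution decaying at $-\infty$. This is the one carried by $y_e$, for
which $\eta=e^{2\kappa x}(\chi-\kappa)^2$ when $x<-L$. By subtracting fixed
multiples of $y_e$ from $y_\pm$, we can thus make $\rho=\sigma=0$ in these two
solutions at $\omega=0$. Then $\theta$ and $\eta$ are constant, and after
normalization $y_\pm=(\pm Z_u,1,0,0)$ for all $x$.

At $x=L$ we expand $y_\pm$ and $y_e$ on the four downstream waves, which
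remain linearly independent at $\omega=0$. The two outgoing ones tend to
$(\pm Z_d,1,0,0)$. The solutions $y_\pm$ contain the two short waves only at
order $\omega$. The solution $y_e$ contains both at order one, because its
$\rho$ is real and nonzero at $\omega=0$. By Eq.~\eqref{flux}, long waves
carry the flux $\pm Z\omega[1+O(\omega)]$ and short waves a flux of order one.
We pass to unit flux and eliminate the amplitude of $y_e$ in favor of
$\hat b_1$. This gives
\begin{subequations}\label{low}
\begin{align}
\hat a_1&=[\cosh\beta+O(\omega)]\,\hat b_0+[\sinh\beta+O(\omega)]\,\hat a_0
+O(\sqrt\omega)\,\hat b_1,\label{lowa}\\
\hat a_2^\dagger&=[\sinh\beta+O(\omega)]\,\hat b_0
+[\cosh\beta+O(\omega)]\,\hat a_0+O(\sqrt\omega)\,\hat b_1,\label{lowb}\\
\hat b_2^\dagger&=O(\sqrt\omega)\,\hat b_0+O(\sqrt\omega)\,\hat a_0
+O(1)\,\hat b_1\label{lowc}
\end{align}
\end{subequations}
on some interval $0<\omega\le\omega_1$. Nothing here depends on $T$. By
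Cauchy's estimates, the remainders are uniform in a compact continuous family.

In Eq.~\eqref{g2}, choose for $\gamma$ the coefficient of $\hat a_0$ in
Eq.~\eqref{lowb}. Since $\nu_j\le T/E_j$,
\begin{equation}\label{upper}
W\lesssim(\beta^2+\omega^2)\nu_0+\omega\nu_1
\lesssim T(\omega+\beta^2/\omega)\qquad(\omega\le\omega_1).
\end{equation}
This proves the first claim of (i), whatever the profile. For $\beta=0$ one
also has $\gamma\to1$, so that $[\hat A,\hat A^\dagger]\to0$. Both quadratures
of $\hat A$ then have vanishing variance as $\omega\to0$: the pair acquires
ideal Einstein-Podolsky-Rosen correlations at any fixed temperature.

For the converse, we apply Eqs.~\eqref{lowa} and \eqref{lowc} to the columns
of $S$ and find
\begin{equation}\label{ratios}
S_{12}=[\sinh\beta+O(\omega)]\,S_{02},\qquad
s_{01}\lesssim s_{02},\qquad s_{00}\lesssim\omega\,s_{02}.
\end{equation}
For $T\ge1$ one has $\nu_0\asymp T/\omega$ and
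$\nu_1\asymp1+\nu_2\asymp T$. Hence $N_0\lesssim Ts_{02}$. Moreover
$s_{10}+s_{11}=1+s_{12}\ge1$. Equation \eqref{W} then yields
\begin{equation}\label{lower}
W\gtrsim T\Big[\frac{|\sinh\beta+O(\omega)|^2}{\omega}+\frac1{s_{02}}\Big]
\qquad(\omega\le\omega_1).
\end{equation}

It remains to bound $S$, which an elementary energy balance does for monotone
flows. With $D=-i\omega+V\partial_x$, Eqs.~\eqref{bdg} imply
$D\rho=-(n\theta')'/n$ and $D\theta=-c^2\rho+(n\rho')'/(4n)$. Define the
comoving energy density and its flux,
\[
\mathcal E=\tfrac n2\big(|\theta'|^2+\tfrac14|\rho'|^2+c^2|\rho|^2\big),\qquad
F=V\mathcal E-n\,{\rm Re}\big(\theta'^*D\theta+\tfrac14\rho'^*D\rho\big).
\]
Since $nV$ is constant, differentiation gives, in the sense of distributions,
\begin{equation}\label{energy}
2\,({\rm Im}\,\omega)\,\mathcal E+F'
=Vn'\big(|\theta'|^2+\tfrac14|\rho'|^2\big)+\tfrac12nV(c^2)'|\rho|^2\le0 .
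\end{equation}
A monotone horizon thus has no localized growing mode. For real $\omega$, $F$
is constant in a uniform region, so its oscillating cross terms cancel. By
Eq.~\eqref{plane}, each propagating wave contributes $E\mathcal J$, which has
the sign of its group velocity. The inequality $F(+\infty)\le F(-\infty)$
becomes $\sum_i|E_i^{\rm out}||a_i|^2\le\sum_jE_j|b_j|^2$. In particular, a
solution without ingoing waves vanishes, so $S$ exists throughout the band. As
$|E_i^{\rm out}|\gtrsim\omega$, we also obtain $s_{ij}\lesssim1/\omega$.

Inserting $1/s_{02}\gtrsim\omega$ in Eq.~\eqref{lower} and using
Eq.~\eqref{upper} proves Eq.~\eqref{law} for $\omega\le\omega_1$. For
$\omega\ge\omega_1$, all $s_{ij}$ are bounded and all three weights are
$\asymp T$. Since $s_{00}+s_{01}\ge1$ and $s_{10}+s_{11}\ge1$, Eq.~\eqref{W}
gives $W\asymp T$ there. Finally, $\omega+\beta^2/\omega$ has the minimum
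$2|\beta|$ at $\omega=|\beta|$. This completes the proof of (i).

The low-frequency argument of Ref.~\cite{Nov14} uses
$s_{12}\propto1/\omega$. Equation \eqref{ratios} shows that the coefficient of
this divergence vanishes at matching. Matching requires a nonuniform coupling:
for constant $g$ the Mach number is proportional to $Z^3$, so that $\beta>0$.
The one-dimensional coupling can be varied with the transverse confinement or
with a Feshbach resonance.

We next solve the waterfall, allowing the coupling to jump together with the
potential $-U_0\Theta(x)$. Let $w=1/v$ and $0<c_d\le v$. For $x<0$ the flow is
half a dark soliton, $\chi=\kappa\tanh\kappa x$. For $x>0$ it is uniform, with
\begin{equation}
n_d=v^2,\qquad V_d=w,\qquad g_d=c_d^2w^2,\qquad
U_0=\tfrac12(w^2-v^2)+c_d^2-1 .
\end{equation}
The order parameter and its derivative are continuous at $x=0$, and $U_0$
equates the chemical potentials. The flow is monotone and
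$e^{2\beta}=c_dw^2$. The ordinary waterfall \cite{Lar12,Boi15} has $c_d=v$,
and the matched one has $c_d=v^2$. For $v=1/\sqrt2$ the latter needs no
potential at all: one simply halves $g$ at $x=0$.

The problem simplifies if the waves are labeled by their phase velocities. Put
$X=2\omega/k-v$ upstream and $Y=2\omega/k-w$ downstream, and let
$f_u=X^2+v^2-2$ and $f_d=Y^2-w^2$. The dispersion relations become
\begin{equation}\label{quartic}
Q_u(X)\equiv f_u^2-4v^2(X+w)^2-4\omega^2=0,\qquad
Q_d(Y)\equiv f_d^2-4c_d^2(Y+w)^2-4\omega^2=0 .
\end{equation}
The solutions $y_\pm$ and $y_e$ correspond to the roots $X_+>v+2$, $X_-<v-2$
and $X_e$ with ${\rm Im}\,X_e>0$. The downstream roots satisfy
$Y_1>w>Y_2>Y_3>-w>Y_4$. They belong, in this order, to the channels
$1_{\rm out}$, $2_{\rm out}$, $2_{\rm in}$ and $1_{\rm in}$. Define
\begin{equation}\label{B}
B(X,Y)=(X+Y)(f_u+f_d)-4v^2(X+w)-4c_d^2(Y+w).
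\end{equation}
We abbreviate $B_{\pm l}=B(X_\pm,Y_l)$, $B_{el}=B(X_e,Y_l)$,
$Q'_\pm=Q_u'(X_\pm)$ and $Q'_l=Q_d'(Y_l)$, and set
\begin{equation}\label{minors}
t_l=\frac{|B_{el}|}{\sqrt{|Q'_l|}},\qquad
m^\pm_{lr}=B_{\pm l}B_{er}-B_{\pm r}B_{el},\qquad
\Delta^\pm_{lr}=\frac{|m^\pm_{lr}|}{\sqrt{|Q'_\pm Q'_lQ'_r|}} .
\end{equation}

{\it (ii) For every such waterfall and all $0<\omega<\Omega$,}
\begin{equation}\label{exact}
\big(|S_{ij}|\big)=\frac{1}{\Delta^-_{34}}
\begin{pmatrix}
\Delta^+_{34}&t_3&t_4\\
t_2&\Delta^-_{13}&\Delta^-_{14}\\
t_1&\Delta^-_{23}&\Delta^-_{24}
\end{pmatrix}.
\end{equation}
Together with Eqs.~\eqref{g2}, \eqref{W} and
$N_2=s_{20}(1+\nu_0)+s_{21}(1+\nu_1)+s_{22}\nu_2$, this gives $g_2$ in closed
form at every temperature.

To derive Eq.~\eqref{exact}, evaluate the solution \eqref{sol} at $x=0$, using
$k^2=(X-v)^2-4$:
\begin{equation}
y(0)=\Big(\frac{f_u}{2v},\;v(X+w),\;2i\omega w,\;
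-v\big[(X-w)f_u-4v^2(X+w)\big]\Big).
\end{equation}
The downstream wave \eqref{plane}, multiplied by $v(Y+w)$, has the same form
with $X,f_u,4v^2$ replaced by $Y,f_d,4c_d^2$. The Hermitian form associated
with $\mathcal J$ therefore takes the value $\omega B/4$ between a downstream
and an upstream wave. Each propagating wave has the flux $\omega Q'/4$, and
distinct downstream waves are orthogonal because the form is conserved. Up to
signs, the unit-flux solutions $y_\pm$ thus contain the unit-flux wave $l$
with amplitude $B_{\pm l}/|Q'_\pm Q'_l|^{1/2}$. For $y_e$, suitably
normalized, the amplitude is $B_{el}/|Q'_l|^{1/2}$.

Combining $y_-$ and $y_e$ so as to cancel wave 3, or wave 4, gives the last
two columns of Eq.~\eqref{exact}. Adding $y_+$ and cancelling both waves gives
$S_{00}$. In the same way, combining $y_+$ and $y_e$ so as to cancel wave 2,
or wave 1, gives $|(S^{-1})_{01}|=t_2/\Delta^+_{12}$ and
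$|(S^{-1})_{02}|=t_1/\Delta^+_{12}$. By Eq.~\eqref{S} these are $|S_{10}|$ and
$|S_{20}|$. Since $\Delta^+_{12}/\Delta^-_{34}=|\det S|=1$, statement (ii)
follows.

This solution makes (i) quantitative. Up to $O(\omega^2)$, the roots are
$X_\pm=v\pm2$, $X_e=-v+i\omega/\kappa$, $Y_1=w+2c_d$ and
$Y_{3,4}=-w\pm2\omega/q_0$. The slopes are $|Q'_\pm|\simeq16(1\pm v)^2$,
$Q'_1\simeq16c_d(w+c_d)^2$ and $|Q'_{3,4}|\simeq4q_0\omega$. At $\omega=0$ and
for $l=3,4$, one has $B_{el}=-B_{\pm l}=B_0\equiv2\kappa^4w$. Expanding
Eq.~\eqref{B} to first order gives
$m^\mp_{34}\simeq16B_0\Lambda_\pm\omega/q_0$, where
$\Lambda_\pm=w^2+v^2-2c_d^2\pm(w-v)$. Hence
\begin{equation}\label{tau}
s_{01}\simeq s_{02}\simeq\frac{\tau}{\omega},\qquad
\tau=\frac{(1-v)^2q_0^3}{4\Lambda_+^2},\qquad
s_{00}\to R=\Big[\frac{(1-v)\Lambda_-}{(1+v)\Lambda_+}\Big]^2 .
\end{equation}
As a check, $c_d=v$ reproduces Eq.~(A8) of Ref.~\cite{Lar12}. If moreover
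$v=1/2$, then $\tau/(1-R)=0.134$, the Hawking temperature quoted in
Ref.~\cite{Boi15}.

At matching, $B_{-1}=-B_{e1}=hB_0$ at $\omega=0$, with $h=1-2v+2v^2$. The same
expansion gives
\[
m^-_{13},\;m^-_{14}\simeq B_0\,\omega\Big[\pm\frac{8h\Lambda_+}{q_0}
-\frac{4i(1-v)(1+v^3)}{\kappa}\Big].
\]
A mismatch $|\beta|\lesssim\omega$ adds the same real constant to both minors
at leading order, and Eq.~\eqref{ratios} fixes its size. The cross terms
cancel in the sum of the squared moduli, so that $s_{10}\to1$ and
\begin{equation}
s_{11}+s_{12}\simeq2\tau\Big(\alpha\omega+\frac{\beta^2}{\omega}\Big),\qquad
\alpha=\frac1{16\kappa^2}+\Big[\frac{h\Lambda_+}{2q_0(1-v)(1+v^3)}\Big]^2 .
\end{equation}
For $\beta=0$ one has $s_{11}\simeq s_{12}$. With $\nu=(e^{E_*/T}-1)^{-1}$,
Eq.~\eqref{W} then becomes
\begin{equation}\label{slope}
W\simeq\omega\,\frac{(1+v)\alpha\tau T(1+2\nu)+\nu(1+\nu)}
{\tau(1+2\nu)+(1+v)RT}\qquad(\omega\to0).
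\end{equation}
For $\beta\to0$ and $T\asymp1/|\beta|$, Eq.~\eqref{law} confines any violation
to $\omega\asymp|\beta|$. In that range Eq.~\eqref{W} gives, uniformly,
\[
W\simeq T\,\frac{K(\alpha\omega+\beta^2/\omega)+\omega/E_*}
{2\tau+(1+v)RE_*},\qquad K=2(1+v)\tau .
\]
Minimizing over $\omega$, with all constants evaluated at $c_d=v^2$, we obtain
\begin{equation}\label{Tbeta}
T_c\simeq\frac{2\tau+(1+v)RE_*}{2\sqrt{K(K\alpha+1/E_*)}}\;\frac{1}{|\beta|}.
\end{equation}

Take the upstream flow of Ref.~\cite{Boi15}, $v=1/2$, which is matched by
$g_d=g_u/4$. Then $\tau=0.123$, $R=0.0242$, $\alpha=0.480$ and $E_*=7.94$. At
$T=10\,\mu$, Eq.~\eqref{slope} reads $W\simeq5.6\,\omega/\mu$. Equation
\eqref{Tbeta} reads $T_c\simeq0.80\,\mu/|\beta|$. At this order, an error of
10\% in $g_d$ still leaves $T_c$ near $30\,\mu$.

We now return to the ordinary waterfall, $c_d=v$, whose downstream Mach number
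is $M=w^2$. By (i) its critical temperature is finite. It is nevertheless
unbounded as a function of $M$.

{\it (iii) For the waterfall with uniform coupling,
\begin{equation}\label{Mach}
T_c\simeq\mu\,\frac{M}{2\ln M}\qquad(M\to\infty).
\end{equation}
If $T$ is any fixed fraction, smaller than one, of this value, the supremum of
$g_2$ over $\omega$ diverges with $M$.}

Put $T=\lambda w^2/\ln w$ with $\lambda>0$ fixed. We must show that the
transition is at $\lambda=1/4$. From here on $w\to\infty$, and constants are
also independent of $w$. Subtracting the two equations \eqref{quartic} gives
$f_u^2-f_d^2=4v^2(X-Y)(X+Y+2w)$. On the roots, Eq.~\eqref{B} can therefore be
rewritten as
\begin{equation}\label{cauchy}
B=-4\kappa^4\,\frac{X+Y+2w}{f_u-f_d}.
\end{equation}
The positions of the roots show that $f>0$ at $X_\pm$, $Y_1$, $Y_4$, and that
$f<0$ at $Y_2$, $Y_3$. The sum of $f_u$ over all four upstream roots is
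$8v^2$, so ${\rm Re}\,f_u(X_e)<0$ for large $w$. We use Eq.~\eqref{B} when
${\rm Re}\,f_u$ and $f_d$ have the same sign, and Eq.~\eqref{cauchy}
otherwise. This avoids cancellations between $f_u$ and $f_d$. Since
$\Omega<w^2/2$, all roots are $O(w)$.

The ingoing waves 1 and 2 have $|k|\gtrsim w$, so $\nu_1\le\nu_2\le1$ for
large $w$. Also $E_0\le\omega$ and $E_2=wk-\omega\le2w^2-\omega$. Dividing
Eq.~\eqref{crit} by $\nu_0e^{\omega/T}$, we see that a violation requires
\begin{equation}\label{nec}
3s_{02}>s_{21}\,e^{-\omega/T}+s_{11}\,w^{-2/\lambda}.
\end{equation}

Consider first $\omega\le T$. Let $\ell=\sqrt{1+\omega}$,
$\zeta_1=\sqrt{\omega^2+1}$ and $\zeta_2=\sqrt{\omega^2+4}$. Then
$\ell/w\to0$ uniformly. Equations \eqref{quartic} give $|X|\lesssim\ell$,
$f_u(X_-)\simeq2\zeta_1$ and $f_u(X_e)\simeq-2\zeta_1$. Downstream,
$|f_d|\lesssim\ell^2$ and the roots sum to zero. Hence $Y_{1,2}\simeq w$ with
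$f_d\simeq\pm2\zeta_2$, and $Y_{3,4}\simeq-w$. For the last two roots,
$Y+w=f_d/(Y-w)$ gives $f_d\simeq\mp2\omega$. Uniformly in $\omega$, therefore,
\[
B_{-2}\simeq\frac{-6w}{\zeta_1+\zeta_2},\qquad
B_{e2}\simeq-2w(\zeta_1+\zeta_2),\qquad
B_{e3}\simeq2w(\zeta_1+\omega),\qquad
B_{e4}\simeq-B_{-3}\simeq\frac{2w}{\zeta_1+\omega}.
\]
The two terms of $m^-_{23}$ add with the same sign, and
$|m^-_{23}|\asymp w^2$. Moreover $|Q'_3|\simeq|Q'_4|$,
$|Q'_2|\lesssim w\ell^2$ and $|Q'_-|\lesssim\ell^3$. By Eq.~\eqref{exact},
\begin{equation}
\frac{s_{02}}{s_{21}}=\frac{|B_{e4}|^2\,|Q'_-Q'_2Q'_3|}{|Q'_4|\,|m^-_{23}|^2}
\lesssim\frac{\ell}{w}\to0 .
\end{equation}
Condition \eqref{nec} thus fails for all $\omega\le T$.

Consider next $T\le\omega<\Omega$. Every root now has
$f=\pm2\omega+O(1/\omega)$. Up to terms $o(1)$, this gives
$X_-=-\sqrt{2\omega}$, $X_e=i\sqrt{2\omega}$,
$Y_{1,4}=\pm\sqrt{w^2+2\omega}$ and $Y_{2,3}^2=w^2-2\omega$. In particular
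$|X_e+Y_3|\simeq w$. It follows that, uniformly up to the cutoff,
\begin{equation}\label{sizes}
|B_{-1}|,\,|B_{-4}|,\,|B_{e3}|,\,|Q'_1|,\,|Q'_4|\asymp w\omega,\qquad
|Q'_-|,\,|Q'_3|\lesssim w\omega,\qquad
|B_{-3}|,\,|B_{e1}|\lesssim\frac w\omega,\qquad
|B_{e4}|\asymp\frac w\omega .
\end{equation}
Hence $|m^-_{13}|\asymp w^2\omega^2$, and
\begin{equation}
\frac{s_{02}}{s_{11}}=\frac{|B_{e4}|^2\,|Q'_-Q'_1Q'_3|}{|Q'_4|\,|m^-_{13}|^2}
\lesssim\omega^{-4}\lesssim\frac{(\ln w)^4}{w^8}.
\end{equation}
If $\lambda>1/4$, condition \eqref{nec} fails here too. For large $w$ there is
then no violation at any frequency.

If instead $\lambda<1/4$, fix $r\in(0,1)$ so small that
$1+\sqrt{1-r^2}>8\lambda$, and take $\omega=r^2w^2/2$. All the slopes in
Eq.~\eqref{sizes} are now $\asymp w^3$, while $|m^-_{34}|\asymp w^6$ and
$|m^-_{14}|\lesssim w^2$. Thus $s_{02}\asymp w^{-8}$ and
$s_{12}\lesssim w^{-8}$. By Eq.~\eqref{S},
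$s_{20}+s_{21}=s_{02}+s_{12}\lesssim w^{-8}$ and all other $s_{ij}$ are
bounded. Since $Y_3\simeq-w\sqrt{1-r^2}$, one has $E_0\simeq\omega$ and
$E_0+E_2\simeq w^2(1+\sqrt{1-r^2})$. Consequently
$\nu_1\le\nu_2\le\nu_0\to0$ and $\nu_0\nu_2=o(w^{-8})$. Equation \eqref{crit}
gives $N_0(1-W)\simeq s_{02}$, whereas
\[
N_0N_2\lesssim(\nu_0+w^{-8})(\nu_2+w^{-8})=o(w^{-8}).
\]
Therefore $g_2-2\simeq s_{02}/(N_0N_2)\to\infty$, which completes the proof of
(iii).

We close with the range of validity of these results. Like those of
Ref.~\cite{Boi15}, they belong to the one-dimensional Bogoliubov theory of an
infinite stationary flow, with ideal adiabatic detection. ``Every
temperature'' means every fixed $T/\mu$ in the limit of weak interactions. A
real gas must keep small density fluctuations, which requires
$T\ll\hbar nc$ on both sides \cite{Khe03}. Its transverse motion must also
stay frozen, and phase fluctuations and phonon damping must be negligible over
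the detection region. High temperatures have a cost even within the theory. At
a matched waterfall the violation lies at $\omega\lesssim\mu^2/T$, which calls
for a long sample, and $g_2-2$ is at most of order $(\mu/T)^2$. In the ordinary
waterfall $g_2$ becomes large, but the spontaneous occupation at the
frequencies used above is only of order $M^{-4}$. Impedance matching therefore
appears to be the more practical route, and Eq.~\eqref{Tbeta} indicates that a
modest precision on $g_d$ already gains an order of magnitude in temperature.

\begin{thebibliography}{99}
\bibitem{Haw74} S. W. Hawking, Nature {\bf 248}, 30 (1974).
\bibitem{Unr81} W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{Gar00} L. J. Garay, J. R. Anglin, J. I. Cirac, and P. Zoller,
Phys. Rev. Lett. {\bf 85}, 4643 (2000).
\bibitem{Exp} J. Steinhauer, Nat. Phys. {\bf 12}, 959 (2016);
J. R. M. de Nova, K. Golubkov, V. I. Kolobov, and J. Steinhauer,
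Nature {\bf 569}, 688 (2019).
\bibitem{Boi15} D. Boiron, A. Fabbri, P.-\'E. Larr\'e, N. Pavloff,
C. I. Westbrook, and P. Zi\'n, Phys. Rev. Lett. {\bf 115}, 025301 (2015),
arXiv:1406.5229.
\bibitem{Fab18} A. Fabbri and N. Pavloff, SciPost Phys. {\bf 4}, 019 (2018),
arXiv:1712.07842.
\bibitem{Iso21} M. Isoard, N. Milazzo, N. Pavloff, and O. Giraud,
Phys. Rev. A {\bf 104}, 063302 (2021), arXiv:2102.06175;
G. Ciliberto, S. Emig, N. Pavloff, and M. Isoard, arXiv:2404.16497.
\bibitem{Nov14} J. R. M. de Nova, F. Sols, and I. Zapata,
Phys. Rev. A {\bf 89}, 043808 (2014), arXiv:1211.1761. Analyticity in
$\omega$ is also used there to study the low-frequency $S$-matrix.
\bibitem{Bus14} X. Busch and R. Parentani, Phys. Rev. D {\bf 89}, 105024
(2014), arXiv:1403.3262.
\bibitem{Cou18} A. Coutant and S. Weinfurtner, Phys. Rev. D {\bf 97}, 025006
(2018), arXiv:1707.09664. Their amplitudes (57b) and (57c) vanish when
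$V_uc_u=V_dc_d$. Since $nV$ is constant, this is the condition $\beta=0$.
\bibitem{Lar12} P.-\'E. Larr\'e, A. Recati, I. Carusotto, and N. Pavloff,
Phys. Rev. A {\bf 85}, 013621 (2012), arXiv:1110.4464.
\bibitem{Mic16} F. Michel, J.-F. Coupechoux, and R. Parentani,
arXiv:1605.09752.
\bibitem{Rec09} A. Recati, N. Pavloff, and I. Carusotto,
Phys. Rev. A {\bf 80}, 043603 (2009), where the step at uniform density is
treated analytically; J. Macher and R. Parentani,
Phys. Rev. A {\bf 80}, 043601 (2009).
\bibitem{Nov15} J. R. M. de Nova, F. Sols, and I. Zapata,
New J. Phys. {\bf 17}, 105003 (2015), arXiv:1509.02224.
\bibitem{Khe03} K. V. Kheruntsyan, D. M. Gangardt, P. D. Drummond, and
G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 91}, 040403 (2003).
\end{thebibliography}

\end{document}
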